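\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\title{\bf H\"older Regularity without Volume Doubling\\
on Spaces with Varying Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On spaces with varying dimension, volume doubling and the parabolic Harnack
inequality fail, yet parabolic functions may still be H\"older continuous. We
determine when they are. Consider a symmetric diffusion whose reference measure is
a finite sum of doubling measures, of arbitrary dimensions and sizes and in
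arbitrary relative position. We prove that scale-invariant H\"older regularity is
equivalent to a near-diagonal heat kernel lower bound, and also to the conjunction
of the Poincar\'e and cut-off Sobolev inequalities. For Brownian motion, the
Poincar\'e inequality alone is necessary and sufficient. In particular, H\"older
regularity is stable under bounded perturbations on such spaces. The theorem holds
more generally on metrically doubling spaces where the balls of radius $r$ inside a
ball of radius $Ar$ have $o(\log A)$ different orders of volume, and this threshold
is optimal. We give applications to planes with flag poles, mixed-dimensional and
high-contrast equations with measurable coefficients, and manifolds with ends.
\end{abstract}

\section{Introduction}\label{S:1}

De Giorgi \cite{DG} and Nash \cite{Na} proved that solutions of uniformly elliptic
equations in divergence form are H\"older continuous, and Moser \cite{Mo} deduced
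this from a Harnack inequality. The spaces on which Moser's theorem holds are well
understood. By the work of Grigor'yan \cite{Gr} and Saloff-Coste \cite{SC},
extended to Dirichlet spaces by Sturm \cite{St}, three properties are equivalent:
two-sided Gaussian heat kernel bounds, the parabolic Harnack inequality, and volume
doubling (VD) together with the Poincar\'e inequality. When the walk dimension
exceeds $2$, a cut-off Sobolev inequality is added to the third property
\cite{BB,BBK,AB}.

Spaces with varying dimension lie outside this theory, because their measures are
not doubling. Chen and Lou \cite{CL} constructed Brownian motion on a plane with a
flag pole and found sharp bounds for its heat kernel. They observed that the
parabolic Harnack inequality fails there, and deduced from their bounds that
parabolic functions are nevertheless H\"older continuous on bounded scales. So the
theorem of De Giorgi and Nash holds on more spaces than that of Moser. It does not
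hold on all glued spaces: the connected sum of two copies of $\IR^3$ carries a
non-constant bounded harmonic function. Heat kernel bounds are known for many
gluings \cite{GS,O,DS}, but they do not say which geometric property is responsible
for H\"older regularity.

This paper identifies that property, and gives a counterpart of the
Grigor'yan--Saloff-Coste theorem for spaces with varying dimension. We make no
assumption on how the pieces are glued, and we do not assume that they satisfy a
Harnack inequality.

Let $(E,d)$ be a metric space whose open balls $B(x,r)$ are relatively compact. Let
$m$ be a Radon measure with full support and put $V(x,r):=m(B(x,r))$. Let
$(\EE,\FF)$ be a strongly local regular Dirichlet form on $L^2(E;m)$. We write
$\Gamma(f)$ for the energy measure of $f$, normalized by $\Gamma(f)(E)=\EE(f,f)$.
The associated semigroup is $P_t$, and $P^U_t$ is the semigroup killed on leaving
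an open set $U$. Fix $\beta\ge2$ and set
\[
Q(t,x,r):=(t-r^\beta,t)\times B(x,r).
\]
A \emph{parabolic function} is a bounded weak solution of the heat equation (see
Section~\ref{S:2}), and $\osc$ denotes essential oscillation. A \emph{cut-off
function} for $B\subset B'$ is a function $\varphi\in\FF$ with $0\le\varphi\le1$,
$\varphi=1$ q.e.\ on $B$ and $\varphi=0$ q.e.\ outside $B'$. The mean of $f$ over
$B$ is denoted by $f_B$.

\begin{dfn}\label{D:1.1}\rm
The constants in the following conditions are independent of $x\in E$,
$t\in\IR$ and $R,r>0$.
\begin{description}
\item[PHR($\beta$)] There are $C_H,\alpha>0$ such that every parabolic function
$u$ in $Q(t,x,r)$ satisfies
\begin{equation}\label{e:PHR}
\osc_{Q(t,x,\rho)}u\le C_H(\rho/r)^\alpha\osc_{Q(t,x,r)}u
\qquad\text{for }0<\rho\le r.
\end{equation}
\item[NLE($\beta$)] There are $c,\delta,\theta\in(0,1)$ such that for all $f\ge0$,
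\[
P^{B(x,r)}_{\theta r^\beta}f\ge\frac{c}{V(x,r)}\int_{B(x,\delta r)}f\,dm
\qquad\text{a.e.\ on }B(x,\delta r).
\]
In other words, the killed heat kernel is at least $c/V(x,r)$ near the center.
\item[PI($\beta$)] There are $C_P,\lambda\ge1$ such that for all $f\in\FF$,
\[
\int_{B(x,r)}(f-f_{B(x,r)})^2dm\le C_P\,r^\beta\,\Gamma(f)(B(x,\lambda r)).
\]
\item[CS($\beta$)] There is $C_S>0$ such that some cut-off function $\varphi$ for
$B(x,R)\subset B':=B(x,R+r)$ satisfies, for all bounded $f\in\FF$,
\[
\int f^2d\Gamma(\varphi)\le C_S\Big(\Gamma(f)(B')+r^{-\beta}\int_{B'}f^2dm\Big).
\]
\end{description}
\end{dfn}

Our first result needs no hypothesis on the volume.

\begin{thm}\label{T:nec}
{\rm PHR($\beta$)} implies {\rm NLE($\beta$)}, {\rm PI($\beta$)} and
{\rm CS($\beta$)}.
\end{thm}

For the converse we replace VD by a bound on the number of orders of magnitude that
the volumes of nearby balls can take.

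\begin{dfn}\label{D:SD}\rm
For $a>0$ and $A\ge2$, let $N_a(A)$ be the supremum of all $n$ for which there are
$x\in E$, $r>0$ and $y_1,\dots,y_n\in B(x,Ar)$ with
\begin{equation}\label{e:stair}
V(y_{j+1},r)>A^a\,V(y_j,2r)\qquad\text{for }1\le j<n.
\end{equation}
We say that $(E,d,m)$ has \emph{sublogarithmic depth}, (SD) in abbreviation, if
\begin{description}
\item{(i)} $(E,d)$ is metrically doubling: there are $C_D,D>0$ such that for all
$A\ge1$ and $r>0$, an $r$-separated subset of a ball of radius $Ar$ has at most
$C_DA^D$ points;
\item{(ii)} for some $a>0$, $N_a(A)=o(\log A)$ as $A\to\infty$.
\end{description}
\end{dfn}

On a metrically doubling space, VD is the case $N_a\equiv1$. If $m$ is a sum of $k$
measures, each doubling on its own support, then (SD) holds with $N_a\le k$,
whatever the supports and the relative sizes of the summands; see
Lemma~\ref{L:sum}. We can now state the main theorem.

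\begin{thm}\label{T:main}
Suppose that {\rm(SD)} holds. Then the following are equivalent:
\begin{description}
\item{\rm(i)} the heat kernel lower bound {\rm NLE($\beta$)};
\item{\rm(ii)} the H\"older regularity {\rm PHR($\beta$)};
\item{\rm(iii)} {\rm PI($\beta$)} and {\rm CS($\beta$)}.
\end{description}
The constants in each condition depend only on those in any other, on $\beta$, and
on $C_D$, $D$, $a$ and an $o(\log A)$ upper bound for $N_a$.
\end{thm}

\begin{cor}\label{C:stab}
Suppose that {\rm(SD)} holds.
\begin{description}
\item{\rm(i)} If the functions $d(x,\cdot)$ are locally in $\FF$ and
$\Gamma(d(x,\cdot))\le Cm$ for all $x\in E$, then {\rm PHR($2$)} is equivalent to
{\rm PI($2$)}.
\item{\rm(ii)} Let $(\EE',\FF)$ be a strongly local regular Dirichlet form on
$L^2(E;m')$ with $m'\asymp m$ and $\EE'\asymp\EE$. Then {\rm PHR($\beta$)} holds
for $\EE'$ if and only if it holds for $\EE$.
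\end{description}
\end{cor}

Thus, under (SD), volume doubling is exactly what separates the Harnack inequality
from H\"older regularity. We do not claim that (SD) is necessary for H\"older
regularity. However, the rate $o(\log A)$ in Theorem~\ref{T:main} cannot be
improved, even for spaces of bounded geometry.

\begin{thm}\label{T:sharp}
For every $\eps>0$ there are a metrically doubling metric graph $E$, with degrees
at most $3$ and edge lengths at least $1$, and a continuous weight $w$ on $E$ with
$|(\log w)'|\le2$, with the following properties. For $dm=w\,dx$ and
$\EE(f,f)=\int(f')^2dm$, conditions {\rm PI($2$)} and {\rm CS($2$)} hold, and
\[
\limsup_{A\to\infty}N_a(A)/\log A\le\eps\qquad\text{for some }a>0,
\]
but there is a non-constant bounded harmonic function. In particular
{\rm PHR($2$)} fails.
\end{thm}

The H\"older estimate in \cite[Section 6]{CL} is proved for radii at most $R_0$,
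with a constant depending on $R_0$. Our method supplies the remaining scales, for
any finite number of poles and for measurable coefficients.

\begin{thm}\label{T:pole}
Let $E$ be the plane with $k\ge1$ flag poles of \cite[Sections 1 and 8.1]{CL}. Let
$\EE$ be the Dirichlet form of Brownian motion with varying dimension, or any
strongly local regular form comparable to it. Then \eqref{e:PHR} holds with
$\beta=2$ for all $1\le\rho\le r<\infty$.
\end{thm}

Section~\ref{S:6} contains three further applications: mixed-dimensional equations,
H\"older estimates that are independent of the contrast of the coefficients, and a
classification of manifolds with ends.

The main work is the implication (iii)$\Rightarrow$(ii) in Theorem~\ref{T:main}.
The iterations of De Giorgi and Moser are driven by a scale-invariant Sobolev
inequality. None is available here, since such an inequality forces VD \cite{KMR}.
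Nor can positivity be propagated by measure estimates in the usual way, since a
whole piece of the space may have negligible measure. We use instead an iteration
on the mass $M$ of the set where the solution is small. If no ball of radius $\rho$
has volume of order $M$, the Poincar\'e inequality at scale $\rho$ allows us to
halve $M$ at a cost of order $\rho^{1/3}$. Condition (SD) makes these costs
summable, except for a few ranges of $M$. Each exceptional range is crossed in one
step by a logarithmic estimate, at the price of dividing the radius by $4\lambda$.
The bound $o(\log A)$ is what leaves room for these divisions.

The characterizations of H\"older regularity in \cite{BCF,CKW,GY} assume VD. The
theory of the elliptic Harnack inequality in \cite{BM} does not, but that inequality
also fails on the plane with a flag pole: there is a harmonic function that grows
linearly on the pole and decreases only logarithmically on the plane. H\"older
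regularity without a Harnack inequality was found for certain jump processes in
\cite{BC}. Poincar\'e constants on manifolds with ends are computed in \cite{GIS}.
Several of our tools are adapted from earlier work. The passage from heat kernel
lower bounds to the Poincar\'e inequality goes back to \cite{KS}.
Lemmas~\ref{L:CS} and \ref{L:StoCS} follow \cite{AB}, and logarithmic energy
estimates are due to \cite{Na,Mo}. Selecting scales at which the volume doubles is
a device used in \cite{Kl}, and summing a cost over dyadic masses resembles the
spectral profile method \cite{GMT}.

Section~\ref{S:2} collects volume and energy estimates. Theorem~\ref{T:nec} is
proved in Section~\ref{S:3}, Theorem~\ref{T:main} and Corollary~\ref{C:stab} in
Section~\ref{S:4}, and Theorem~\ref{T:sharp} in Section~\ref{S:5}.
Section~\ref{S:6} treats the applications, including Theorem~\ref{T:pole}.
Unnumbered constants $C,c$ may change at each occurrence.

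\section{Preliminaries}\label{S:2}

We use the theory of Dirichlet forms as presented in \cite{CF,FOT}, and represent
elements of $\FF$ by their quasi-continuous versions. If $f$ vanishes on a subset
$Z$ of a ball $B$, the Cauchy--Schwarz inequality gives
$m(B)f_B^2\le(1-m(Z)/m(B))\int_Bf^2dm$. Hence
\begin{equation}\label{e:zero}
\int_Bf^2dm\le\frac{m(B)}{m(Z)}\int_B(f-f_B)^2dm .
\end{equation}
Note also that \eqref{e:stair} implies $V(y_l,r)>A^aV(y_j,2r)$ for all $j<l$. In
particular the points $y_j$ are $r$-separated.

\begin{lem}\label{L:sum}
Suppose $m=m_1+\dots+m_k$, where $m_i(B(z,Ar))\le C_0A^{D_0}m_i(B(z,r))$ for all
$z\in\operatorname{supp}m_i$, $r>0$ and $A\ge1$. Then {\rm(SD)} holds with
$N_a\le k$, and the constants depend only on $k$, $C_0$ and $D_0$.
\end{lem}

\begin{proof}
Each support is metrically doubling, and so is their union $E$. Let
$y_1,\dots,y_n$ satisfy \eqref{e:stair}. Choose $i(j)$ with
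$m_{i(j)}(B(y_j,r))\ge V(y_j,r)/k$. Suppose $i(j)=i(l)=i$ with $j<l$, and pick
$z\in B(y_j,r)\cap\operatorname{supp}m_i$. Then
\[
V(y_l,r)\le k\,m_i(B(z,(2A+2)r))\le kC_0(2A+2)^{D_0}V(y_j,2r).
\]
As $A\ge2$, this contradicts \eqref{e:stair} when $a$ is large. Hence $n\le k$.
\end{proof}

For $r_0\ge0$, consider the following condition on the existence of good scales.
\begin{description}
\item[(G)] For every $L\ge2$ there are $K(L),N(L)\ge1$ such that for all $x\in E$
and $r>r_0$, some $s\in[r,N(L)r]$ satisfies $V(x,Ls)\le K(L)V(x,s)$.
\end{description}

\begin{lem}\label{L:good}
{\rm(SD)} implies {\rm(G)} with $r_0=0$.
\end{lem}

\begin{proof}
Choose an integer $q\ge1$ with $N_a(2L^{2q})\le q$. Put $A=2L^{2q}$,
$K=C_DA^{D+a}$ and $s_j=L^jr$. Suppose that $V(x,s_{j+1})>KV(x,s_j)$ for all
$0\le j<2q$. By metric doubling, for $j\le 2q$ there is $y_j\in B(x,s_j)$ with
$V(y_j,r/2)\ge V(x,s_j)/(C_DA^D)$. Since $B(y_j,r)\subset B(x,s_{j+1})$,
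\[
V(y_{j+2},r/2)>A^aV(x,s_{j+1})\ge A^aV(y_j,r).
\]
So $y_0,y_2,\dots,y_{2q}$ satisfy \eqref{e:stair} with radius $r/2$, contrary to
$N_a(A)\le q$. Thus (G) holds with $K(L)=K$ and $N(L)=L^{2q}$.
\end{proof}

\begin{lem}\label{L:CS}
Assume {\rm CS($\beta$)}. For all $x,R,r$ there is a cut-off function $\varphi$ for
$B(x,R)\subset B(x,R+r)$ such that, for all bounded $f\in\FF$,
\begin{equation}\label{e:CS2}
\int f^2d\Gamma(\varphi)\le\frac1{16}\int\varphi^2d\Gamma(f)
+Cr^{-\beta}\int_{B(x,R+r)}f^2dm .
\end{equation}
\end{lem}

\begin{proof}
Fix $q\in(0,1)$ and let $B_n=B(x,R+r(1-q^{n/\beta}))$ for $n\ge0$. Let $\varphi_n$
be given by CS($\beta$) for $B_{n-1}\subset B_n$, and put
$\varphi=(1-q)\sum_{n\ge1}q^{n-1}\varphi_n$. Taking $f=1$ on $B(x,R+r)$ in
CS($\beta$) gives $\EE(\varphi_n,\varphi_n)=O(q^{-n})$, so the series converges in
$\FF$. By strong locality $\Gamma(\varphi_n)$ is carried by
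$B_n\setminus B_{n-1}$. Therefore
\[
\int f^2d\Gamma(\varphi)\le C_S(1-q)^2\int\sum_{n\ge1}q^{2n-2}\mathbf 1_{B_n}\,d\Gamma(f)
+C_qr^{-\beta}\int_{B(x,R+r)}f^2dm .
\]
Since $\varphi\ge q^n$ on $B_n$, the sum is at most $\varphi^2/(q^2(1-q^2))$. Now
take $q$ close to $1$.
\end{proof}

Let $I$ be an open interval and $U\subset E$ an open set. A bounded function $u$ on
$I\times U$ is \emph{parabolic} if it satisfies two conditions. First, for all
$I'\Subset I$ and $U'\Subset U$, it agrees on $I'\times U'$ with an element of
$L^2(I';\FF)$. Second, $\partial_t\int u\psi\,dm+\EE(u,\psi)=0$ in the sense of
distributions on $I$, for every $\psi\in\FF$ with compact support in $U$.

Mollification in time shows, as usual, that $u$ has a version that is continuous
from $I$ to $L^2_{\rm loc}(U)$. We always use this version. It satisfies
\begin{equation}\label{e:chain}
\int\varphi^2\Phi(u(t_2))\,dm-\int\varphi^2\Phi(u(t_1))\,dm
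=-\int_{t_1}^{t_2}\EE\big(u,\varphi^2\Phi'(u)\big)\,dt
\end{equation}
whenever $\varphi\in\FF$ is bounded with compact support in $U$, and $\Phi'$ is
Lipschitz and piecewise $C^1$ on the range of $u$.

\begin{lem}\label{L:energy}
Assume {\rm CS($\beta$)}. Let $u\ge0$ be parabolic in $I\times U$, where
$U\supset\overline{B'}$ and $B'=B(x,R+r)$. Let $\varphi$ be as in
Lemma~\ref{L:CS}. For $b>0$ and $\eta\in(0,1)$, let either
\[
f=(b-u)_+,\quad \omega=1,\qquad\text{or}\qquad
f=\log_+\frac{b}{u+\eta b},\quad\omega=1+f .
\]
Then for $t_1<t_2$ in $I$,
\begin{equation}\label{e:energy}
\int\varphi^2f(t_2)^2dm+\int_{t_1}^{t_2}\!\!\int\varphi^2\omega\,d\Gamma(f)\,dt
\le\int\varphi^2f(t_1)^2dm+Cr^{-\beta}\int_{t_1}^{t_2}\!\!\int_{B'}f^2dm\,dt .
\end{equation}
Consequently, if $t,t'\in I$, $\sigma>0$ and $t'\ge t+\sigma$, then
\begin{equation}\label{e:slice}
\int_{B(x,R)}f(t')^2dm\le(\sigma^{-1}+Cr^{-\beta})\int_t^{t'}\!\!\int_{B'}f^2dm\,dt_1.
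\end{equation}
\end{lem}

\begin{proof}
Write $f=g(u)$ and apply \eqref{e:chain} with $\Phi=g^2$. In the second case
$g''=(g')^2$ where $g>0$. So in both cases $\Phi''(u)\Gamma(u)=2\omega\Gamma(f)$,
and
\begin{align*}
\EE\big(u,\varphi^2\Phi'(u)\big)
&=2\int\varphi^2\omega\,d\Gamma(f)+4\int\varphi f\,d\Gamma(f,\varphi)\\
&\ge\frac32\int\varphi^2\omega\,d\Gamma(f)-8\int f^2d\Gamma(\varphi).
\end{align*}
Now \eqref{e:CS2} gives \eqref{e:energy}. Averaging over $t_1\in(t,t+\sigma)$ gives
\eqref{e:slice}.
\end{proof}

\section{Heat Kernel Lower Bound and Poincar\'e Inequality}\label{S:3}

For a ball $B$ and a bounded $f\in\FF$, define
\[
J^B_t(f):=\int_B\int_B(f(y)-f(z))^2P^B_t(y,dz)\,m(dy).
\]

\begin{lem}\label{L:J}
If $B=B(x,r)$, then $J^B_t(f)\le2t\,\Gamma(f)(B(x,2r))$.
\end{lem}

\begin{proof}
Let $h=t/n$. The kernel $T(y,\cdot)=P^B_h(y,\cdot)+(1-P^B_h1(y))\delta_y$ is
symmetric and Markov on $B$, and $P^B_t\le T^n$. Since $1-\xi^n\le n(1-\xi)$ on
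$[-1,1]$, the spectral theorem in $L^2(B;m)$ gives
\[
J^B_t(f)\le2\langle f-T^nf,f\rangle\le2n\langle f-Tf,f\rangle=nJ^B_h(f).
\]
Take $\psi\in\FF\cap C_c(B(x,2r))$ with $\mathbf 1_B\le\psi\le1$. Then
\begin{align*}
J^B_h(f)&\le\iint\psi(y)(f(y)-f(z))^2P_h(y,dz)\,m(dy)\\
&\le2\langle\psi f,f-P_hf\rangle-\langle\psi,f^2-P_h(f^2)\rangle .
\end{align*}
Divided by $h$, the right side tends to
$2\EE(f,\psi f)-\EE(f^2,\psi)=2\int\psi\,d\Gamma(f)$ as $h\to0$. Let $n\to\infty$.
\end{proof}

\begin{lem}\label{L:StoCS}
Suppose there is $c\in(0,1)$ such that, for all $x$ and $r$,
\begin{equation}\label{e:S}
P^{B(x,r)}_{cr^\beta}1\ge c\qquad\text{a.e.\ on }B(x,cr).
\end{equation}
Then {\rm CS($\beta$)} holds.
\end{lem}

\begin{proof}
Let $U=B(x,R+r)$, $\mu=r^{-\beta}$ and
$\psi=\mu\int_0^\infty e^{-\mu t}P^U_t1\,dt$. Then $0\le\psi\le1$, and $\psi=0$
q.e.\ outside $U$. Applying \eqref{e:S} on the balls $B(y,r)$ with $y\in B(x,R)$
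gives $\psi\ge c':=c(1-e^{-c})$ on $B(x,R)$. For bounded $f\in\FF$, the resolvent
equation gives
\[
\int f^2d\Gamma(\psi)+2\int f\psi\,d\Gamma(f,\psi)=\EE(\psi,f^2\psi)
=\mu\int(1-\psi)f^2\psi\,dm .
\]
By the Cauchy--Schwarz inequality,
$\int f^2d\Gamma(\psi)\le4\Gamma(f)(U)+2\mu\int_Uf^2dm$. So we may take
$\varphi=1\wedge(\psi/c')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nec}]
Fix $\theta\in(0,1/2)$ with $C_H(2\theta)^{\alpha/\beta}\le1/8$. Then fix
$\delta\in(0,\theta^{1/\beta})$ with $C_H(\delta\theta^{-1/\beta})^\alpha\le1/8$.
Let $B=B(x,r)$, $B'=B(x,\delta r)$ and $t=\theta r^\beta$.

The function equal to $1-P^B_s1$ for $s>0$ and to $0$ for $s\le0$ is parabolic in
$\IR\times B$. The cylinder $Q(t,x,(2\theta)^{1/\beta}r)$ contains negative times,
so \eqref{e:PHR} gives $P^B_t1\ge7/8$ a.e.\ on $B'$. By Lemma~\ref{L:StoCS},
CS($\beta$) holds.

For a Borel set $F$, apply \eqref{e:PHR} to $P^B_s\mathbf 1_F$ in
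$Q(t,x,\theta^{1/\beta}r)$. It shows that $P^B_t\mathbf 1_F$ oscillates by at most
$1/8$ on $B'$. Using a countable generating algebra, we find a null set outside of
which all $y,y'\in B'$ satisfy
\begin{equation}\label{e:TV}
P^B_t(y,B)\ge7/8\qquad\text{and}\qquad\sup_F|P^B_t(y,F)-P^B_t(y',F)|\le1/8 .
\end{equation}
So the measure $P^B_t(y,\cdot)\wedge P^B_t(y',\cdot)$ has mass at least $3/4$.
For bounded $f\in\FF$, put $e(y)=\int(f(y)-f(z))^2P^B_t(y,dz)$. Integrating against
this measure gives $\frac34(f(y)-f(y'))^2\le2e(y)+2e(y')$. Hence, by
Lemma~\ref{L:J},
\[
\int_{B'}(f-f_{B'})^2dm\le\frac83J^B_t(f)\le\frac{16}3\,t\,\Gamma(f)(B(x,2r)).
\]
By truncation this gives PI($\beta$).

Finally, let $h_1,h_2$ be bounded probability densities supported in $B'$. By
symmetry and \eqref{e:TV}, $\int P^B_th_1\wedge P^B_th_2\,dm\ge3/4$. By the
Cauchy--Schwarz inequality,
\[
\langle P^B_{2t}h_1,h_2\rangle=\int_BP^B_th_1\,P^B_th_2\,dm\ge\frac{9}{16\,V(x,r)} .
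\]
This is NLE($\beta$).
\end{proof}

\begin{prop}\label{P:NLE}
If {\rm NLE($\beta$)} holds and {\rm(G)} holds with $r_0=0$, then
{\rm PI($\beta$)} and {\rm CS($\beta$)} hold.
\end{prop}

\begin{proof}
We may assume $\delta\le1/2$. Let $K=K(1/\delta)$ and $N=N(1/\delta)$. Given $x$ and
$r$, choose $s\in[r,Nr]$ with $V(x,s/\delta)\le KV(x,s)$. Put $B=B(x,s/\delta)$,
$B'=B(x,s)$ and $t=\theta(s/\delta)^\beta$. By NLE($\beta$),
\[
J^B_t(f)\ge\frac{2c}K\int_{B'}(f-f_{B'})^2dm
\qquad\text{and}\qquad P^B_t1\ge\frac cK\quad\text{a.e.\ on }B'.
\]
Since $B(x,r)\subset B'$ and $s\le Nr$, the first inequality and Lemma~\ref{L:J}
give PI($\beta$). The second, with $r$ replaced by $\delta r/N$, gives \eqref{e:S},
and hence CS($\beta$).
\end{proof}

\section{H\"older Regularity of Parabolic Functions}\label{S:4}

Our substitute for the Sobolev inequality is a Faber--Krahn inequality that is
allowed to fail for a few ranges of the mass. Fix a constant $C_*$. Given $x\in E$,
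$R>0$ and $A\ge2$, call a number $M>0$ \emph{regular for $(x,R,A)$} if
\begin{equation}\label{e:FK}
\int f^2dm\le C_*A^{-\beta}\big(R^\beta\EE(f,f)+M\|f\|_\infty^2\big)
\end{equation}
for every bounded $f\in\FF$ that vanishes a.e.\ outside $B(x,R)$ and satisfies
$m(f\ne0)\le M$. For $r_0\ge0$, consider the following condition.
\begin{description}
\item[(F)] There are $C_*,\gamma\ge1$ and a positive integer-valued function
$n(A)=o(\log A)$ with this property: for all $x\in E$, $R>r_0$ and $A\ge2$, the
numbers that are not regular for $(x,R,A)$ are covered by $n(A)$ intervals of the
form $[z,A^\gamma z]$.
\end{description}

\begin{prop}\label{P:F}
{\rm(SD)} and {\rm PI($\beta$)} imply {\rm(F)} with $r_0=0$ and $n=N_a$.
\end{prop}

\begin{proof}
Put $\rho=R/A$. Call $M$ \emph{critical} if some $y\in B(x,R)$ satisfies
\begin{equation}\label{e:crit}
V(y,2\rho)<2M\qquad\text{and}\qquad V(y,\rho)>A^{-D-\beta}M .
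\end{equation}
Suppose $M$ is not critical, and let $f$ be as in \eqref{e:FK}. Take a maximal
$\rho$-separated set $\{y_i\}$ in $B(x,R)$. The balls $B(y_i,\rho)$ cover $B(x,R)$.
If $V(y_i,2\rho)\ge2M$, then $f$ vanishes on at least half of $B(y_i,2\rho)$. By
\eqref{e:zero} and PI($\beta$),
\[
\int_{B(y_i,2\rho)}f^2dm\le2C_P(2\rho)^\beta\,\Gamma(f)(B(y_i,2\lambda\rho)).
\]
The balls $B(y_i,2\lambda\rho)$ have bounded overlap, so these indices contribute
at most $C\rho^\beta\EE(f,f)$. For every other index,
$V(y_i,\rho)\le A^{-D-\beta}M$. There are at most $C_DA^D$ indices, so these
contribute at most $C_DA^{-\beta}M\|f\|_\infty^2$. Thus $M$ is regular, for a
suitable $C_*$.

Let $\kappa=a+D+\beta+1$. Suppose that $M_1,\dots,M_n$ are critical and
$M_{j+1}>A^\kappa M_j$. The corresponding points in \eqref{e:crit} satisfy
\[
V(y_{j+1},\rho)>A^{-D-\beta}M_{j+1}>2A^aM_j>A^aV(y_j,2\rho),
\]
so $n\le N_a(A)$. Take such a sequence of maximal length. Every critical number is
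then within a factor $A^\kappa$ of one of its terms. Hence (F) holds with
$\gamma=2\kappa$.
\end{proof}

The next theorem does not use metric doubling. This will matter in
Section~\ref{S:6.1}.

\begin{thm}\label{T:crit}
Let $r_0\ge0$. Assume {\rm(F)}, {\rm(G)} and {\rm CS($\beta$)}, and assume
{\rm PI($\beta$)} for balls of radius greater than $r_0$. Then \eqref{e:PHR} holds
for all $r_0<\rho\le r$.
\end{thm}

We prepare the proof with three lemmas. Replacing $d$ by $d/s$ and $\EE$ by
$s^\beta\EE$ changes none of the constants, apart from replacing $r_0$ by $r_0/s$.
So we work at scale $1$, assume $r_0<1$, and write $B_R=B(x,R)$. Let $K_0=K(2)$,
and let $L\ge2$ and $K\ge1$ be parameters. In the three lemmas we assume that
\begin{equation}\label{e:setting}
V(x,2)\le K_0V(x,1),\qquad V(x,L)\le KV(x,1),
\end{equation}
and that $u$ is parabolic in $(-1,0)\times B_{2L}$ with $0\le u\le1$. It is
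important that the constants $\tau$, $b_0$ and $C_1$ below do not depend on $L$ or
$K$.

\begin{lem}\label{L:persist}
There are $\tau,b_0\in(0,1)$ such that, if $u(-\tau)\ge1/2$ on at least half of
$B_1$ in measure, then
\begin{equation}\label{e:persist}
m\big(\{u(t)\ge b_0\}\cap B_2\big)\ge V(x,1)/16\qquad\text{for all }t\in[-\tau,0).
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{e:energy} with $f=1-u$ and $B_1\subset B_2$. Since $1-f^2\le2u$,
\[
2\int_{B_2}u(t)\,dm\ge\int\varphi^2(1-f(t)^2)\,dm
\ge\Big(\frac38-CK_0\tau\Big)V(x,1).
\]
Choose $\tau$ with $CK_0\tau\le1/8$. Then $\int_{B_2}u(t)\,dm\ge V(x,1)/8$, and
\eqref{e:persist} follows with $b_0=1/(16K_0)$.
\end{proof}

From now on assume \eqref{e:persist}. For $0<R\le L$, $-\tau\le t<0$,
$0<b\le b_0$ and $M>0$, call $(R,t,b,M)$ \emph{admissible} if
\[
m\big(\{u(t')<b\}\cap B_R\big)\le M\qquad\text{for all }t'\in[t,0).
\]
The next lemma halves a regular mass at a small cost.

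\begin{lem}\label{L:small}
There is $C_1\ge1$ with the following property. Let $(R,t,b,M)$ be admissible with
$R\ge2$, and let $M$ be regular for $(x,L,L/\rho)$. If
$\Delta:=C_1\rho^{1/3}\le1/4$ and $t+\Delta^\beta<0$, then
\[
\big(R-2\Delta,\ t+\Delta^\beta,\ (1-\Delta)b,\ M/2\big)
\]
is admissible.
\end{lem}

\begin{proof}
Let $f=(b-u)_+$, so that $\int_{B_R}f(t')^2dm\le b^2M$ for $t'\in[t,0)$. Let
$\varphi$ be the cut-off function of Lemma~\ref{L:CS} for
$B_{R-\Delta}\subset B_R$. By \eqref{e:CS2} and \eqref{e:energy},
\[
\int_t^0\EE(\varphi f,\varphi f)\,dt'
\le3\int_t^0\!\!\int\varphi^2d\Gamma(f)\,dt'+C\Delta^{-\beta}b^2M
\le C\Delta^{-\beta}b^2M .
\]
For a.e.\ $t'$ we may apply \eqref{e:FK} to $\varphi f(t')$. This yields
\[
\int_t^0\!\!\int_{B_{R-\Delta}}f^2dm\,dt'\le C\rho^\beta\Delta^{-\beta}b^2M .
\]
Now use \eqref{e:slice} for $B_{R-2\Delta}\subset B_{R-\Delta}$ with
$\sigma=\Delta^\beta$. For $t'\in[t+\Delta^\beta,0)$ it gives
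\[
\int_{B_{R-2\Delta}}f(t')^2dm\le C\rho^\beta\Delta^{-2\beta}b^2M .
\]
We have $f>\Delta b$ where $u<(1-\Delta)b$, and $2\beta+2\le3\beta$. Therefore
\[
m\big(\{u(t')<(1-\Delta)b\}\cap B_{R-2\Delta}\big)
\le C(\rho\Delta^{-3})^\beta M=CC_1^{-3\beta}M .
\]
This is at most $M/2$ when $C_1$ is large.
\end{proof}

The third lemma reduces any mass by any prescribed factor, at a large cost.

\begin{lem}\label{L:big}
For $\kappa,\sigma\in(0,1)$ there is $\eta\in(0,1/4)$, depending only on
$\kappa,\sigma,K,L$ and the constants in the hypotheses, with the following
property. If $(R,t,b,M)$ is admissible, $R\ge4\lambda$ and $t+\sigma<0$, then
\[
\big(R/(4\lambda),\ t+\sigma,\ \eta b/2,\ \kappa M\big)
\]
is admissible.
\end{lem}

\begin{proof}
Here $C'$ denotes constants that may depend on $\sigma,K,L$, but not on $\eta$. Let
$f=\log_+(b/(u+\eta b))$ and $H=\log(1/\eta)$. Then $0\le f\le H$, and $f=0$ where
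$u\ge b$. Since $\Gamma(f^{3/2})=\frac94f\,\Gamma(f)$, inequality \eqref{e:energy}
for $B_{R/2}\subset B_R$ gives
\[
\int_t^0\Gamma(f^{3/2})(B_{R/2})\,dt'\le CH^2M .
\]
Let $B'=B_{R/(2\lambda)}$, which contains $B_2$. By \eqref{e:persist} and
\eqref{e:setting}, $f(t')$ vanishes on a subset of $B'$ of measure at least
$m(B')/(16K)$. Applying \eqref{e:zero} and PI($\beta$) to $f^{3/2}$, we get
\[
\int_t^0\!\!\int_{B'}f^3dm\,dt'\le C'H^2M .
\]
Where $u<\eta b$ we have $f\ge H-\log2\ge H/2$. Hence
\[
\int_t^0m\big(\{u(t')<\eta b\}\cap B'\big)\,dt'\le C'M/H .
\]
Apply \eqref{e:slice} to $(\eta b-u)_+$ for $B_{R/(4\lambda)}\subset B'$, and then
Chebyshev's inequality. For $t'\in[t+\sigma,0)$ this gives
\[
m\big(\{u(t')<\eta b/2\}\cap B_{R/(4\lambda)}\big)\le C'M/H .
\]
Choose $\eta$ so that $C'/H\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:crit}]
{\it Step 1: choice of $L$.} Let $L=2^{j_0}$ and $N=n(L^2)$. As $n(A)=o(\log A)$,
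we can fix the integer $j_0$ so large that $n(A)\le\log_2A$ for all $A\ge L^2$, and
\begin{equation}\label{e:L}
L(4\lambda)^{-N}\ge8\lambda,\qquad
C_1\sum_{j\ge j_0}(1+\nu_{j+1})2^{-j/3}\le\frac\tau4 ,
\end{equation}
where $\nu_j:=2j(1+2\gamma j)$. Put $L'=LN(2)$ and $K=K(L')$.

\smallskip
{\it Step 2: the iteration.} Assume \eqref{e:setting} and \eqref{e:persist}. We
claim that
\begin{equation}\label{e:claim}
u\ge c_*\qquad\text{a.e.\ on }(-\tau/2,0)\times B_2,
\end{equation}
where $c_*>0$ is independent of $x$ and $u$.

Let $M_i=2^{-i}V(x,L)$ for $i\ge0$. For $j\ge j_0$, let $\CC_j$ be the set of $i$
such that $M_i$ is not regular for $(x,L,2^jL)$. Since $L^2\le2^jL\le4^j$, condition
(F) gives $\#\CC_j\le\nu_j$. For $i\notin\CC_{j_0}$, let $j(i)$ be the largest
$j\in\{j_0,\dots,j_0+i\}$ with $i\notin\CC_j$, and put $\Delta_i=C_12^{-j(i)/3}$.
If $j(i)=j$, then either $i=j-j_0$ or $i\in\CC_{j+1}$. So by \eqref{e:L},
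\begin{equation}\label{e:sum}
\sum_{i\notin\CC_{j_0}}\Delta_i\le\tau/4 .
\end{equation}

We start from the admissible quadruple $(L,-\tau,b_0,M_0)$. Suppose we have reached
an admissible quadruple $(R,t,b,M_i)$.
\begin{description}
\item{(a)} If $i\notin\CC_{j_0}$, apply Lemma~\ref{L:small} with $\rho=2^{-j(i)}$.
This replaces $M_i$ by $M_{i+1}$.
\item{(b)} If $i\in\CC_{j_0}$, apply Lemma~\ref{L:big} with $\sigma=\tau/(4N)$ and
$\kappa=2^{-q}$, where $q$ is a fixed integer larger than $2\gamma j_0$. This
replaces $M_i$ by $M_{i+q}$.
\end{description}
In case (b), $M_i$ lies in one of $N$ fixed intervals of the form
$[z,L^{2\gamma}z]$, and $M_{i+q}$ lies below that interval. So case (b) occurs at
most $N$ times. By \eqref{e:L} and \eqref{e:sum}, at every stage
\[
R\ge L(4\lambda)^{-N}-\frac\tau2\ge4\lambda,\qquad t\le-\frac\tau2,\qquad
b\ge c_*:=\frac34\,b_0(\eta/2)^N .
\]
Thus the hypotheses of the two lemmas are always satisfied, and the procedure
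continues indefinitely. Since $M_i\to0$, the set $\{u(t')<c_*\}\cap B_2$ is null
for every $t'\in[-\tau/2,0)$. This proves \eqref{e:claim}.

\smallskip
{\it Step 3: decay of the oscillation.} We return to the original scale. Let $u$ be
parabolic in $Q(t,x,r)$, normalized so that its essential infimum is $0$ and its
essential supremum is $1$. Put $r'=r/(2L'N(L'))$ and suppose $r'>r_0$. By (G) there
is $s_0\in[r',N(L')r']$ with $V(x,L's_0)\le KV(x,s_0)$. By (G) again, there is
$s\in[s_0,N(2)s_0]$ with $V(x,2s)\le K_0V(x,s)$. Then
\[
V(x,Ls)\le V(x,L's_0)\le KV(x,s)\qquad\text{and}\qquad2Ls\le r .
\]
So \eqref{e:setting} holds after rescaling by $s$ and translating in time. One of
$u$ and $1-u$ satisfies the hypothesis of Lemma~\ref{L:persist}, and therefore
satisfies \eqref{e:claim}. With $\delta=(\tau/2)^{1/\beta}/(2L'N(L'))$, we obtain
\[
\osc_{Q(t,x,\delta r)}u\le(1-c_*)\osc_{Q(t,x,r)}u
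\qquad\text{whenever }r>2L'N(L')\,r_0 .
\]
Iterating this inequality proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Theorem~\ref{T:nec} gives (ii)$\Rightarrow$(i). Lemma~\ref{L:good} and
Proposition~\ref{P:NLE} give (i)$\Rightarrow$(iii). Lemma~\ref{L:good},
Proposition~\ref{P:F} and Theorem~\ref{T:crit} with $r_0=0$ give
(iii)$\Rightarrow$(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:stab}]
In (i), the function $\varphi=(1-(d(x,\cdot)-R)_+/r)_+$ satisfies
$\Gamma(\varphi)\le Cr^{-2}\mathbf 1_{B(x,R+r)}m$, so CS($2$) holds. In (ii),
condition (SD) for $m$ implies (SD) for $m'$, with a larger $a$. Comparable strongly
local forms have comparable energy measures \cite{LJ}. Hence PI($\beta$) and
CS($\beta$) hold for $\EE'$ if and only if they hold for $\EE$.
\end{proof}

\section{Sharpness of the Volume Condition}\label{S:5}

This section proves Theorem~\ref{T:sharp}. Fix an integer $\ell\ge2$. Let $E$ be
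the ladder with vertices $v_n^+$ and $v_n^-$, $n\ge0$, and with its path metric. For
each $n$ it has three edges of \emph{index} $n$, all of length $\ell^n$: the two
\emph{rails} $v_n^\pm v_{n+1}^\pm$ and the \emph{rung} $v_n^+v_n^-$. Put $w_0=1$
and $w_{n+1}=w_n(1+\ell^n)^2$. On the rung of index $n$ let $w=w_n$. On a rail of
index $n$ let $w=w_n(1+s)^2$, where $s$ is the distance from $v_n^\pm$. Then $w$ is
continuous and $|(\log w)'|\le2$. Lipschitz cut-off functions give CS($2$).

\begin{lem}\label{L:5.1}
The space $E$ is metrically doubling. There is an absolute constant $a$ such that
$N_a(A)\le C_\ell+3\log A/\log\ell$ for all $A\ge2$.
\end{lem}

\begin{proof}
A path from an edge of index $n$ to an edge of index at least $n+2$ traverses a rail
of index $n+1$. So a ball of radius $R$ meets at most six edges of length at least
$2R$. The shorter edges have total length at most $12R$. Hence every ball of radius
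$R$ has total length comparable to $R$, and $E$ is metrically doubling.

Let $y_1,\dots,y_n\in B(x,Ar)$ satisfy \eqref{e:stair}. The edges of length less
than $2r$ lie in $B(v_0^+,Cr)$, and the points $y_j$ are $r$-separated. So at most
$C_\ell$ of the balls $B(y_j,r)$ meet such an edge. Each of the other balls contains
at most one vertex, and so meets at most three edges. One of these, say $e_j$,
carries at least a third of its measure.

The restriction of $m$ to any edge is doubling on that edge, with absolute
constants. Indeed, the rails are isometrically embedded intervals with weight
proportional to $(1+s)^2$, and the weight is constant on each rung. As in the proof
of Lemma~\ref{L:sum}, the edges $e_j$ are therefore distinct when $a$ is large. They
have length at least $2r$ and meet $B(x,(A+1)r)$. There are at most
$9+3\log(A+1)/\log\ell$ such edges.
\end{proof}

\begin{lem}\label{L:5.2}
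{\rm PI($2$)} holds on $E$.
\end{lem}

\begin{proof}
Constants in this proof may depend on $\ell$. We claim that for each ball
$B=B(x,r)$ there is a point $z$ such that every $y\in B$ is joined to $z$ by a path
of length at most $Cr$ on which $w\ge w(y)$. Let $x$ lie on an edge of index $n$.

Suppose first that $r<\ell^{n-1}/4$. If $B$ contains no vertex, it is an interval
on which $w$ is monotone, and we take for $z$ its heavier endpoint. Otherwise $B$
lies in the star of radius $2r$ about a vertex $v_j^\pm$. We then take $z$ on the
rail $v_j^\pm v_{j+1}^\pm$ at distance $2r$ from $v_j^\pm$.

If $r\ge\ell^{n-1}/4$, then $B$ meets only edges of index less than some $J$ with
$\ell^J\le Cr$. Take $z=v_J^+$. From $y$, move along its rung to a vertex if $y$ is
on a rung. Then follow the rails up to $v_J^\pm$, and cross the rung of index $J$ if
necessary. The weight does not decrease along this path, and the claim is proved.

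By the claim and the Cauchy--Schwarz inequality,
\[
w(y)(f(y)-f(z))^2\le Cr\,\Gamma(f)(B(x,Cr))\qquad\text{for }y\in B.
\]
Integrate with respect to length over $B$, whose total length is at most $Cr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Choose $\ell$ with $3/\log\ell\le\eps$. By the two lemmas, it remains to construct
a non-constant bounded harmonic function. The conductance $(\int dx/w)^{-1}$ of a
rail of index $n$ is $c_n=w_n(1+\ell^{-n})$. That of the rung of index $n$ is
$w_n\ell^{-n}$. Define $h_0=1$ and
\[
c_n(h_{n+1}-h_n)=c_{n-1}(h_n-h_{n-1})+2w_n\ell^{-n}h_n,\qquad n\ge0,
\]
where the first term on the right is omitted for $n=0$. Set $h(v_n^\pm)=\pm h_n$,
and extend $h$ harmonically along each edge. The recursion is Kirchhoff's condition
at $v_n^\pm$, so $h$ is harmonic on $E$. The sequence $h_n$ is increasing, and for
$n\ge1$,
\[
h_{n+1}\le\big(1+2\ell^{-2(n-1)}+2\ell^{-n}\big)h_n .
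\]
Hence $h$ is bounded and non-constant. Letting $r\to\infty$ in \eqref{e:PHR} shows
that PHR($2$) fails.
\end{proof}

\section{Some Spaces with Varying Dimension}\label{S:6}

In this section $\beta=2$, and Lipschitz cut-off functions give CS($2$) in every
example.

\subsection{A plane with several flag poles}\label{S:6.1}

Let $D_0$ be the complement in $\IR^2$ of $k$ disjoint closed discs. The space $E$
of \cite{CL} is obtained by collapsing each disc to a point $a_i^*$ and attaching a
half-line at $a_i^*$. It carries the path metric. The measure $m$ is area on $D_0$,
and a constant multiple of length on each pole. The form $\EE(f,f)$ is
$\frac12\int|\nabla f|^2dm$, and functions in $\FF$ are constant on the boundary of
each disc. This space is not metrically doubling at small scales near the points
$a_i^*$, so we apply Theorem~\ref{T:crit} directly.

\begin{proof}[Proof of Theorem~\ref{T:pole}]
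Choose $r_0\ge1$ so that all the discs lie within distance $r_0$ of the origin. The
hypotheses of Theorem~\ref{T:crit} are stable under bounded perturbations, so it
suffices to check them for the standard form. Note that $V(x,r)\le Cr^2$ for
$r>r_0$.

{\it The Poincar\'e inequality.} A ball containing no $a_i^*$ is a Euclidean disc or
an interval. Let $B(x,r)$ contain some $a_i^*$, with $r>r_0$. Then it is contained
in the union of the image of a Euclidean disc $W$ of radius $Cr$ about the origin
and the initial segments of length $2r$ of the poles. This union lies in
$B(x,\lambda r)$ for a fixed $\lambda$. Extend $f$ by the constant $f(a_i^*)$ on
the $i$th disc, and let $\bar f$ be its Lebesgue mean over $W$. The Euclidean
Poincar\'e inequality bounds $\int_W(f-\bar f)^2$ by $Cr^2\int_W|\nabla f|^2$.
Applying it on a chain of $O(\log(2+r))$ discs with doubling radii gives
\[
|f(a_i^*)-\bar f|^2\le C\log^2(2+r)\int_W|\nabla f|^2 .
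\]
On the $i$th pole,
$\int_0^{2r}(f-\bar f)^2\le Cr^2\int_0^{2r}(f')^2+Cr|f(a_i^*)-\bar f|^2$. Since
$r\log^2(2+r)\le Cr^2$, the Poincar\'e inequality follows.

{\it Condition {\rm(G)}.} If $B(x,Lr)$ contains no $a_i^*$, take $s=r$. Otherwise
take $s=2Lr$. Then $B(x,s)\supset B(a_i^*,s/2)$ for some $i$, so $V(x,s)\ge cs^2$.

{\it Condition {\rm(F)}.} Let $f$ be as in \eqref{e:FK}, and put $\rho=R/A$. The
classical Nash inequalities (see \cite[Section 3]{CL}) are
$\|f\|_2^2\le C\|\nabla f\|_2\|f\|_1$ on $D_0$ and
$\|f\|_2^3\le C\|f'\|_2\|f\|_1^2$ on a half-line. Combining them with
$\|f\|_1\le M^{1/2}\|f\|_2$, and using also the trivial bounds, we get
\begin{align*}
\int_{D_0}f^2dm&\le C\min\{M\EE(f,f),\ R^2\|f\|_\infty^2\},\\
\int_{E\setminus D_0}f^2dm&\le C\min\{M^2\EE(f,f),\ R\|f\|_\infty^2\}.
\end{align*}
So \eqref{e:FK} holds unless $M\in[\rho^2,A^4\rho^2]\cup[\rho,A^3\rho]$. This is
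(F) with $n\equiv2$ and $\gamma=4$.

Theorem~\ref{T:crit} gives \eqref{e:PHR} for $\rho>r_0$. After enlarging $C_H$, it
holds for $\rho\ge1$.
\end{proof}

\subsection{Mixed-dimensional equations}

For $1\le j\le n$, let $S_j=\IR^j\times\{0\}\subset\IR^n$. Let $m_j$ and $\nabla_j$
be the Lebesgue measure and the gradient on $S_j$, and let $a_j$ be a measurable,
symmetric, uniformly elliptic $j\times j$ matrix function on $S_j$. Put
$m=m_1+\dots+m_n$ and
\[
\EE(f,f)=\sum_{j=1}^n\int_{S_j}\nabla_jf\cdot a_j\nabla_jf\,dm_j,
\qquad f\in C_c^\infty(\IR^n).
\]
Each term is closable in $L^2(S_j;m_j)$, so $\EE$ is closable in $L^2(\IR^n;m)$. Its
closure is strongly local and regular. It describes heat flowing in $n$ strata of
different dimensions, each exchanging flux with the next. For $n\ge2$ the measure
$m$ is not doubling.

\begin{thm}
This form satisfies {\rm PHR($2$)} and {\rm NLE($2$)}, with constants depending
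only on $n$ and the ellipticity bounds.
\end{thm}

\begin{proof}
By Lemma~\ref{L:sum} and Theorem~\ref{T:main}, it suffices to prove PI($2$) for
smooth $f$. Let $i$ be the smallest index such that $S_i$ meets $B(x,r)$, and pick
$z\in S_i\cap B(x,r)$. For $j\ge i$, put $B_j=S_j\cap B(z,2r)$. Let $f_j$ be the
$m_j$-mean of $f$ over $B_j$, and let $e_j=\int_{B_j}|\nabla_jf|^2dm_j$. The
Euclidean Poincar\'e and trace inequalities give
\[
\int_{B_j}(f-f_j)^2dm_j\le Cr^2e_j\quad(j\ge i),\qquad
(f_j-f_{j-1})^2\le Cr^{2-j}e_j\quad(j>i).
\]
If $r\ge1$, then $r^j(f_j-f_n)^2\le C\sum_{l>j}r^{2+j-l}e_l\le Cr^2\sum_le_l$. If
$r<1$, then $r^j(f_j-f_i)^2\le C\sum_{i<l\le j}r^{2+j-l}e_l\le Cr^2\sum_le_l$. In
both cases PI($2$) follows with $\lambda=3$.
\end{proof}

\subsection{Coefficients of high contrast}

Let $\Omega_1,\dots,\Omega_k$ be a Borel partition of $\IR^n$ such that Lebesgue
measure restricted to each $\Omega_i$ is doubling on its support. Polyhedra are an
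example. Let $w$ equal a constant $w_i>0$ on $\Omega_i$, and let $a$ be a
measurable, symmetric, uniformly elliptic matrix function. Consider the equation
\begin{equation}\label{e:contrast}
w\,\partial_tu=\operatorname{div}(w\,a\nabla u).
\end{equation}
The classical H\"older estimate depends on the ratios $w_i/w_j$. The constants in
Lemma~\ref{L:sum} do not, so Theorem~\ref{T:main} gives the following.

\begin{thm}
Fix the partition and the ellipticity bounds of $a$, and let $\mathcal W$ be any
family of such weights. The bounded solutions of \eqref{e:contrast} satisfy
\eqref{e:PHR} with constants that are uniform over $w\in\mathcal W$ if and only if
the measures $w\,dx$, $w\in\mathcal W$, satisfy {\rm PI($2$)} with uniform
constants.
\end{thm}

Poincar\'e inequalities that are independent of the contrast are studied in
\cite{PS}.

\subsection{Manifolds with ends}

Let $M=M_1\#\cdots\#M_k$, $k\ge2$, be a connected sum of complete non-compact
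weighted manifolds, each satisfying VD and PI($2$). Its measure is comparable to the
sum of its restrictions to the sets formed by one end and the central part. Each of
these restrictions is doubling on its support. So (SD) holds, and by
Corollary~\ref{C:stab}, $M$ satisfies PHR($2$) if and only if it satisfies PI($2$).

\begin{thm}
Suppose that the balls of radius $r\ge1$ about a fixed point of $M_i$ have volume
comparable to $r^{\alpha_i}$, and that each $M_i$ with $\alpha_i\le2$ has
relatively connected annuli in the sense of \cite{GIS}. Then $M$ satisfies
{\rm PHR($2$)} if and only if at most one of the $\alpha_i$ is at least $2$.
\end{thm}

\begin{proof}
If at most one $\alpha_i$ is at least $2$, then $M$ satisfies PI($2$) by
\cite[Section 2.3]{GIS}. Suppose instead that $\alpha_1\ge\alpha_2\ge2$. Fix a ball
$B(o,r_1)$ containing the central part. For large $r$, let
\[
f=\min\{1,\ \log_+(d(o,\cdot)/r_1)/\log r\}
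\]
on the second end, and $f=0$ elsewhere. Its energy is at most
$Cr^{\alpha_2-2}/\log r$. Its variance over $B=B(o,r_1r)$ satisfies
$\int_B(f-f_B)^2dm\ge cr^{\alpha_2}$, since $f=0$ on the first end and $f\ge1/2$ on
the second end outside $B(o,r_1\sqrt r)$. Multiplying $f$ by a distant cut-off
function and letting $r\to\infty$ shows that PI($2$) fails. By
Theorem~\ref{T:nec}, PHR($2$) fails too.
\end{proof}

\end{document}
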